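# A short proof of the classification of global conformal invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Up to total derivatives, every global conformal invariant is a sum of a pointwise conformal invariant, a multiple of the Euler density and a Chern–Simons Lagrangian. We give a short proof of this theorem in every dimension and signature. It includes Alexakis's theorem, the Deser–Schwimmer conjecture. The main point is that the leading part of the Weyl variation is the de Rham differential of a polynomial ring.

## 1. The theorem and earlier proofs

Fix a dimension $n\ge2$, a signature and an orientation.

A *Lagrangian* is an $n$-form in local coordinates $x$ that is polynomial in the derivatives of the metric $g$, with coefficients smooth in $x$ and $g$. We write $\lambda\sim\lambda'$ if the Euler–Lagrange expressions agree, that is, if $\lambda-\lambda'$ is locally a total derivative. As in [BFL], $\lambda$ is a *global conformal invariant* if its variations under $\delta g=\mathcal L_\xi g$ and $\delta g=2\omega g$ are total derivatives.

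A *natural tensor* is a linear combination of contractions of the metric, its inverse, the volume form $dV$, the curvature and its covariant derivatives. Its *weight* is its number of derivatives. A natural scalar $I$ is a *local conformal invariant* if $I\,dV$ is unchanged by Weyl rescalings. For even $n$, $\mathrm{Pf}\,dV$ is the Euler density.

Let $\mathrm{cs}_i$ be the Chern–Simons form of the Christoffel matrix $\Gamma$, so that $d\,\mathrm{cs}_i=\operatorname{tr}R^{2i}$. A *Chern–Simons Lagrangian* is a linear combination of $n$-forms
$$\mathrm{cs}_{i_1}\wedge\operatorname{tr}R^{2i_2}\wedge\dots\wedge\operatorname{tr}R^{2i_k}.$$
These exist only when $n\equiv3\pmod4$.

**Theorem.**

**(a)** *Let $L$ be a natural scalar such that $L\,dV$ is a global conformal invariant. Then*
$$L=I+c\,\mathrm{Pf}+\nabla_aJ^a,$$
*where $I$ is a local conformal invariant, $c$ is a constant and $J$ is a natural vector field. For odd $n$ the first two terms are absent.*

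**(b)** *A Lagrangian $\lambda$ is a global conformal invariant if and only if $\lambda\sim L\,dV+\lambda_{CS}$, where $L$ has the form in (a) and $\lambda_{CS}$ is a Chern–Simons Lagrangian.*

### Earlier proofs

Part (a) was conjectured by Deser and Schwimmer [DS]. Alexakis proved it, for even $n$ and without the orientation, in a 449-page monograph [A] and companion papers.

The full statement is the main theorem of Boulanger, François and Lazzarini [BFL], who adapt Boulanger's classification of Weyl anomalies [B2]. Theirs is the shortest earlier argument I know. It uses:

- Brandt's reduction to generalized connections [Br];
- a Weyl-covariant tensor calculus [B1];
- the Lie algebra cohomology of $\mathfrak{gl}(n)$;
- the classification of diffeomorphism-invariant actions [BDK, BBH] (see also [An]);
- explicit descents for the Euler and Chern–Simons forms.

Its decisive step is the uniqueness of the Euler descent. For this it quotes the "small algebra" theorem of [BBS] and a proof in [B2].

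### What is new

The theorem is known; the proof below is new and quotes none of these results. Beyond textbook geometry and algebra, it needs only Weyl's description of orthogonal invariants.

The new ingredient is the vanishing statement in Proposition 3, which is proved by one symbol computation and an explicit homotopy. No descent has to be computed. Sections 2–4 prove (a). Section 5 proves the reduction of (b) to (a), which [BFL] take from the literature.

Several ideas are borrowed. Descent equations are used as in [B2, BFL]. Comparing dimensions and the treatment of orientation-dependent terms come from Gilkey's invariant theory [G, ABP]. The symbol argument in Lemma 2 is standard [Wa]. The variables $u,t$ in Section 4 were suggested by the ambient metric [FG], but no result about that metric is used.

## 2. Notation

The hypothesis and conclusion of (a) are linear conditions on invariant polynomials. After complexification they do not depend on the signature. So in proving (a) we take $g$ Riemannian. Let $\eta$ be the flat metric.

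**Symbols.** A linear form $f[h]$ in the Taylor coefficients at $0$ of a symmetric tensor $h$ is determined by its value $f(p,z)$ on $h_{ab}=z_az_b\exp(p\cdot x)$. This value is a polynomial, quadratic in $z$.

Put $e=p\cdot\partial_z$. The form $f$ kills every $\mathcal L_\xi\eta$ exactly when $ef=0$. It kills every $\varphi\eta$ exactly when $\Delta_zf=0$. Define
$$\mathcal R=\{f: ef=0\},\qquad \mathcal W=\{f\in\mathcal R:\Delta_zf=0\}.$$
The weight of $f$ is its degree in $p$. On $\mathcal R$ it is at least $2$.

**The complex.** Let $g=\eta+h$ with $h(0)=0$. Let $\omega$ be an odd (anticommuting) function with $\omega(0)=0$, and let $y$ be an odd vector. Let $\mathcal A$ be the algebra of polynomials in $y$ and the Taylor coefficients of $h$ and $\omega$ that are invariant under coordinate changes tangent to the identity. The Weyl variation
$$sg=2\omega g,\qquad s\omega=0,\qquad sy=0$$
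is an odd derivation of $\mathcal A$ with $s^2=0$.

Normal coordinates are characterized by $h_{ab}x^b=0$. Such tensors $h$ form a complement to the tensors $\mathcal L_\xi\eta$, so the linear forms on them are the elements of $\mathcal R$. Evaluation in normal coordinates therefore gives
$$\mathcal A=S(\mathcal R)\otimes\Lambda(\mathcal G)\otimes\Lambda[\theta,y].$$
Here $\theta=d\omega(0)$, and $\mathcal G$ is spanned by the Taylor coefficients of $\omega$ of order at least $2$. The element
$$\kappa=\theta\cdot y$$
is even, and $s\theta=s\kappa=0$.

Let $C^{q,r}_w$ be the space of $O(n)$-invariant elements of degree $q$ in $\omega$, degree $r$ in $y$ and weight $w$. Derivatives of $\omega$ count towards the weight. These elements are the natural $r$-vector fields built from $g$ and $d\omega$ without the orientation. Put $\Omega^{q,r}=C^{q,r}_{n-r}$, and let
$$\operatorname{div}=\nabla_a\,\partial/\partial y_a:\ \Omega^{q,r}\to\Omega^{q,r-1}.$$

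For $\alpha\in\Omega^{q,r}$, the $r$-vector density $\alpha\,dV$ is invariant under constant rescalings. So $s\alpha$ is its full Weyl variation, even when $\omega(0)\ne0$. The divergence of a multivector density does not involve the metric. Hence on $\Omega$
$$\operatorname{div}^2=0,\qquad s\operatorname{div}+\operatorname{div}s=0.$$

**Invariant theory.** An $O(n)$-invariant polynomial in even and odd vectors is a polynomial in their scalar products [We]. This expression is unique in degrees at most $2n$. Indeed, the complete contractions of at most $2n$ vectors are linearly independent: assigning a different basis vector to each pair in one contraction makes all the others vanish.

By polarization, an element of $C^{q,r}_w$ with $k$ factors from $\mathcal R$ is a polynomial in $p_1,z_1,\dots,p_k,z_k$, in $\theta$ and $y$, and in one further vector for each factor from $\mathcal G$. Its degree is $w+r+2k$, and $2k\le w$. So if $w+r\le n$, it is *uniquely* a polynomial in scalar products. This has two consequences for $w+r\le n$:

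- **(S1)** Restriction from dimension $n+1$ to dimension $n$, by taking the product with a line, is bijective on $C^{q,r}_w$. It commutes with $\operatorname{div}$.
- **(S2)** Multiplication by $\kappa$ from $C^{q-1,r-1}_{w-1}$ to $C^{q,r}_w$ is injective.

## 3. Proof of (a)

**Lemma 1** (cf. [CS]). *The forms $\operatorname{tr}R^{2i}$ are Weyl invariant. The Euler density and the Chern–Simons Lagrangians are global conformal invariants.*

*Proof.* By Chern–Weil theory, every variation of the Euler density is exact, and
$$\delta\,\mathrm{cs}_i=2i\operatorname{tr}(\delta\Gamma\wedge R^{2i-1})+\text{exact}.$$
For $\delta g=2\varphi g$ we have
$$\delta\Gamma^a{}_b=\delta^a_b\,d\varphi+\nabla_b\varphi\,dx^a-\nabla^a\varphi\,dx_b.$$
The first term contributes nothing to the trace because $R^{2i-1}$ is skew. The other two contribute nothing by the first Bianchi identity. So $\delta\,\mathrm{cs}_i$ is exact and $\delta\operatorname{tr}R^{2i}=0$.

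Finally, $\mathrm{cs}_i$ changes by an exact form under an infinitesimal change of frame. This gives diffeomorphism invariance up to a total derivative. ∎

**Lemma 2.** *If $\alpha\in\Omega^{q,r}$, $r\ge1$ and $\operatorname{div}\alpha=0$, then $\alpha\in\operatorname{div}\Omega^{q,r+1}$.*

*Proof.* By (S1) we may work in dimension $n+1$, keeping the weight $n-r$. Let $\gamma(\varphi)\,dV$ be the variation of $\alpha\,dV$ under $\delta g=2\varphi g$, where $\varphi$ is an arbitrary even function. Then $\operatorname{div}\gamma(\varphi)=0$. Because the dimension is now $n+1$, we also have $\gamma(1)=\alpha$.

Let $\sigma(p,y)$ be the principal symbol of the operator $\gamma$, of degree $l$ in $p$. It satisfies $(p\cdot\partial_y)\sigma=0$, and so
$$(l+r)\,\sigma=(p\cdot\partial_y)(y\cdot\partial_p)\,\sigma .$$
If $l=0$, then $\sigma=0$. Otherwise, subtract from $\gamma$ the divergence of a natural operator with symbol $(y\cdot\partial_p)\sigma/(l+r)$. This lowers the order. By induction, $\gamma(\varphi)=\operatorname{div}\beta(\varphi)$ with $\beta$ natural. Put $\varphi=1$. ∎

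The main step is the following, proved in Section 4.

**Proposition 3.** *Let $n\ge4$, $w<n$ and $w+r\le n$. The complex*
$$\bigl(C^{\bullet,r}_w\big/\kappa\,C^{\bullet-1,r-1}_{w-1},\ s\bigr)$$
*is exact in every degree $q\ge1$.*

**Corollary 4.** *Let $n\ge4$, $1\le q<w$ and $w+q\le n$. Every $s$-closed $\alpha\in C^{q,q}_w$ is $s$-exact.*

*Proof.* By Proposition 3, $\alpha=s\beta+\kappa\alpha'$ with $\alpha'\in C^{q-1,q-1}_{w-1}$. By (S2), $s\alpha'=0$. If $q>1$, apply induction to $\alpha'$.

If $q=1$, then $\alpha'$ is a scalar whose full Weyl variation is $-(w-1)\omega\alpha'$. Hence
$$s(y\cdot\nabla\alpha')=-(w-1)\,\kappa\alpha',$$
and $w-1\ne0$. ∎

**Proof of (a).** The variation of $L\,dV$ under $\delta g=2\varphi g$ is $(P\varphi)\,dV$ for a natural linear differential operator $P$. The hypothesis says that $P^*1=0$. We may therefore assume that $L$ has a single weight $w$, and is even or odd under reversal of orientation. Integration by parts gives $P\varphi=\operatorname{div}\beta(\varphi)$ with $\beta$ natural.

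Since $P1=(n-w)L$, the scalar $L$ is a natural divergence unless $w=n$. Assume $w=n$.

*Odd $L$.* Here $L\,dV$ is an $n$-form built without the orientation, that is, an element of $C^{0,n}_n$. Consider its part with $k$ factors from $\mathcal R$. The odd scalar products $y\cdot p_i$ and $y\cdot z_i$ occur at most once in each monomial, so $n\le2k\le w=n$.

Thus $L\,dV$ is a combination of contractions of $n/2$ undifferentiated curvature tensors. By the first Bianchi identity each factor carries at most two form indices, hence exactly two, and is then a multiple of the curvature $2$-form. So $L\,dV$ is a polynomial in the $\operatorname{tr}R^{2i}$. It vanishes for odd $n$, and it is Weyl invariant by Lemma 1.

*Even $L$.* A complete contraction has an even number of indices, so $L=0$ unless $n=2m$. Let $n=2m$.

We have $\operatorname{div}\beta(1)=P1=0$, so $\beta(1)=\operatorname{div}\mu$ by Lemma 2. The expression $\beta(\varphi)-\operatorname{div}(\varphi\mu)$ has divergence $P\varphi$ and vanishes on constants. Hence $sL=\operatorname{div}\alpha_1$ for some $\alpha_1\in\Omega^{1,1}$.

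Next, $\operatorname{div}s\alpha_1=-s^2L=0$, so Lemma 2 applies to $s\alpha_1$. Repeating this gives a *descent*
$$\alpha_0=L,\qquad s\alpha_q=\operatorname{div}\alpha_{q+1},\qquad \alpha_q\in\Omega^{q,q}.$$
Each factor $\omega$ carries at least one derivative. Therefore $\Omega^{q,q}=0$ for $q>m$, and $\Omega^{m,m}=\mathbb R\kappa^m$.

*Claim: if $\alpha_m=0$, then $L$ is a local conformal invariant plus a natural divergence.*

Suppose $\alpha_{q+1}=0$ with $1\le q<m$. Then $s\alpha_q=0$, so $\alpha_q=s\nu$ by Corollary 4. Replace $\alpha_{q-1}$ by $\alpha_{q-1}+\operatorname{div}\nu$ and $\alpha_q$ by $0$. The result is a shorter descent. In the end we obtain $s(L+\operatorname{div}\nu)=0$ for some $\nu\in\Omega^{0,1}$, which proves the claim.

On the round sphere, local conformal invariants vanish and divergences integrate to zero, whereas $\int\mathrm{Pf}\,dV\neq0$. By the claim, a descent of $\mathrm{Pf}$ ends in a nonzero multiple of $\kappa^m$. So for some $c$, the scalar $L-c\,\mathrm{Pf}$ has a descent with $\alpha_m=0$. The claim now gives (a). ∎

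## 4. Proof of Proposition 3

The complex in question is a finite-dimensional piece of $(\mathcal A/\kappa\mathcal A)^{O(n)}$. Taking $O(n)$-invariants is exact.

We use the usual filtration argument. Suppose a differential splits as $d_0+d_1+\cdots$, in increasing degree for an auxiliary grading. Then it is exact in degree $q$ if $d_0$ is. More generally, it is exact in degree $q$ if the map induced by $d_1$ on $H(d_0)$ is.

### Step 1. Linearization

Grade $\mathcal A$ by polynomial degree in its generators. Write $s=s_0+s_1+\cdots$, where $s_i$ raises the degree by $i$. In normal coordinates,
$$sh=2\omega g-\mathcal L_\xi g,\tag{1}$$
where $\xi=O(|x|^2)$ is the formal vector field that restores normal coordinates. Its coefficients are linear in $\omega$ and polynomial in $h$.

Elements $f\in\mathcal R$ kill $\mathcal L_\xi\eta$, so $s_0f=f[2\omega\eta]$. On the other generators $s_0$ vanishes, since $s\theta=sy=0$ and $s\mathcal G$ is quadratic in $\omega$.

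The map $s_0:\mathcal R\to\mathcal G$ has kernel $\mathcal W$. It is onto, because the linearized Schouten tensor of $2\omega\eta$ is $-\partial_a\partial_b\omega$. A complement of $\mathcal W$ and the space $\mathcal G$ therefore generate an acyclic Koszul complex, and
$$H(\mathcal A/\kappa\mathcal A,\ s_0)=S(\mathcal W)\otimes\Lambda[\theta,y]/(\kappa).$$
The class of a cocycle is obtained by setting $\mathcal G=0$.

To find the derivation $K$ induced by $s_1$, we may thus put $\omega=\theta\cdot x$ in (1). The vector field
$$X=(\theta\cdot x)\,x-\tfrac12|x|^2\theta$$
satisfies $\mathcal L_X\eta=2\omega\eta$. So $\xi=X+\xi_1+O(h^2)$, with $\xi_1$ linear in $h$. Since $f$ kills $\mathcal L_{\xi_1}\eta$,
$$(Kf)[h]=f\bigl[\,2(\theta\cdot x)h-\mathcal L_Xh\,\bigr]\qquad(f\in\mathcal W).$$

The operator in brackets sends $\varphi\eta$ to $-(X\varphi)\eta$. It sends $\mathcal L_\zeta\eta$ to $-\mathcal L_{[X,\zeta]}\eta-2(\theta\cdot\zeta)\eta$. So the right side, as a function of an arbitrary $h$, has its $\theta$-coefficients in $\mathcal W$, and we may compute it on plane waves.

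Put $A=\theta\cdot p$ and $B=\theta\cdot z$. Each factor $x$ becomes $\partial_p$ acting on $f$, which gives
$$K=\tfrac12A\,\Delta_p+B\,\partial_p\!\cdot\!\partial_z-(p\cdot\partial_p)(\theta\cdot\partial_p)-(z\cdot\partial_p)(\theta\cdot\partial_z).\tag{2}$$
It remains to show that $K$ is exact on invariants of positive degree in $\theta$.

### Step 2. The leading part of $K$

Put $u=p\cdot p$, $t=p\cdot z$ and $v=z\cdot z$. Let $\mathcal H$ be the space of polynomials killed by $\Delta_p$, $\partial_p\cdot\partial_z$ and $\Delta_z$. It is stable under $e$. It is the orthogonal complement of the ideal $(u,t,v)$ for the Fischer inner product, so
$$\mathcal H\cong\mathbb R[p,z]/(p\cdot p,\ p\cdot z,\ z\cdot z).\tag{3}$$
The complex zero set of $u,t,v$ has codimension $3$, so they form a regular sequence. This gives the classical separation of variables $\mathbb R[p,z]=\mathcal H\otimes\mathbb R[u,t,v]$.

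A symbol is therefore uniquely
$$f=f_0+tf_1+t^2f_2+vf_3,$$
with $f_i\in\mathcal H[u]$ of degrees $2,1,0,0$ in $z$. We have
$$ef=(ef_0+uf_1)+t\,(ef_1+2uf_2+2f_3),\qquad \tfrac12\Delta_zf=ef_1+uf_2+nf_3 .$$
So $f\in\mathcal W$ if and only if $nf_3=-ef_1-uf_2$ and
$$ef_0+uf_1=0,\qquad ef_1+2\,\tfrac{n-1}{n-2}\,uf_2=0 .$$

Hence the map
$$f\longmapsto F=f_0+tf_1+\tfrac{n-1}{n-2}\,t^2f_2$$
identifies $\mathcal W$, equivariantly, with
$$\mathcal K=\{F\in\mathcal H[u,t]:\ F\text{ is quadratic in }(z,t),\ \ GF=0\},\qquad G=e+u\,\partial_t .$$
In $\mathcal K$ we regard $\mathcal H$ as the ring (3), and $u,t$ as independent scalars of weights $2$ and $1$. An element $F\in\mathcal K$ is determined by $F|_{t=0}=f_0$.

Grade $\mathcal K$ by the degree $j$ in $(u,t)$. On $\mathcal K_j$ we have $f_0=u^j\phi$ with $\phi\in\mathcal H$, so $\mathcal K_j$ has weight at least $2j$. The operator
$$D=A\,\partial_u+B\,\partial_t$$
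commutes with $G$, because $eB=A$ and $eA=0$. It therefore maps $\mathcal K_j$ to $\theta\otimes\mathcal K_{j-1}$.

**Lemma 5.** *On $\mathcal K_j$, we have $K=(n-2j)D+(\text{terms that do not lower }j)$.*

*Proof.* For $j=0$ there is nothing to prove. Let $j\ge1$, so that $f_1=-u^{j-1}e\phi$. Write $f=u^j\phi+t\psi+v\chi$, where $\psi=f_1+tf_2$ is linear in $z$ and $\chi=f_3$ is independent of $z$.

The table lists the four terms of (2), modulo the ideal $(u^j,t,v)$ of $\mathbb R[p,z]$. In each row, $d$ is the degree in $p$ of $\phi$ or $\psi$.

| applied to | first term | second term | third term | fourth term |
|---|---|---|---|---|
| $u^j\phi$ | $j(n+2j+2d-2)Au^{j-1}\phi$ | $2jBu^{j-1}e\phi$ | $-2j(2j+d-1)Au^{j-1}\phi$ | $0$ |
| $t\psi$ | $A\,z\cdot\partial_p\psi$ | $(n+d+1)B\psi$ | $-d\,B\psi$ | $-B\psi-A\,z\cdot\partial_p\psi$ |
| $v\chi$ | $0$ | $2B\,z\cdot\partial_p\chi$ | $0$ | $-2B\,z\cdot\partial_p\chi$ |

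Adding the entries and using $\psi\equiv-u^{j-1}e\phi$ gives
$$Kf\equiv(n-2j)\,u^{j-1}\,(jA\phi-B\,e\phi).$$
After projection of the last factor to $\mathcal H$, this is $(n-2j)\,DF|_{t=0}$.

So $KF-(n-2j)DF$ is an element of $\theta\otimes\mathcal K$ whose value at $t=0$ is divisible by $u^j$. Its components of degree less than $j$ therefore vanish. ∎

For example, $j=2$ gives the familiar factor $n-4$ in the Weyl variation of the Bach tensor.

Since $w<n$, only the spaces $\mathcal K_j$ with $2j<n$ occur in our complex. Rescaling $\mathcal K_j$ by $\prod_{i=1}^j(n-2i)\neq0$ turns the leading part of $K$ into $D$. By the filtration argument, it remains to show that $D$ is exact in positive degree in $\theta$ on
$$\bigl(S^k(\mathcal K)\otimes\Lambda[\theta,y]/(\kappa)\bigr)^{O(n)},\tag{4}$$
in weight $w$ and degree $r$ in $y$. We may assume $2k\le w$, since otherwise this space is zero.

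### Step 3. The homotopy

An element of (4) is an invariant polynomial in vectors $p_i,z_i,\theta,y$ and scalars $u_i,t_i$, for $1\le i\le k$, taken modulo
$$p_i\cdot p_i,\qquad p_i\cdot z_i,\qquad z_i\cdot z_i,\qquad \theta\cdot y .$$
It is symmetric in the labels $i$, quadratic in each $(z_i,t_i)$, and killed by each $G_i$.

Its degree in the vectors is at most $w+r+2k\le2n$. By Section 2 and averaging over $O(n)$, it is *uniquely* a polynomial in two groups of variables:

1. the even variables $u_i,t_i$ and the odd variables $A_i=\theta\cdot p_i$, $B_i=\theta\cdot z_i$;
2. the remaining scalar products $y\cdot p_i$, $y\cdot z_i$, $p_i\cdot p_l$, $p_i\cdot z_l$, $z_i\cdot z_l$, with $i\ne l$.

In these variables
$$D=\sum_i\Bigl(A_i\frac{\partial}{\partial u_i}+B_i\frac{\partial}{\partial t_i}\Bigr)$$
is the de Rham differential, with $du_i=A_i$ and $dt_i=B_i$. Take the homotopy of the Poincaré lemma,
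$$H=\sum_i\Bigl(u_i\frac{\partial}{\partial A_i}+t_i\frac{\partial}{\partial B_i}\Bigr).$$
It preserves the weight, the symmetry, and the degrees in $y$ and in each $(z_i,t_i)$.

The derivation $G_i$ sends $t_i\mapsto u_i$ and $B_i\mapsto A_i$. It kills the other variables of the first group and preserves the span of the second group. So $[G_i,H]$ vanishes on every variable, and $H$ acts on (4).

Finally, $DH+HD$ multiplies each monomial by its degree in the first group of variables. This degree is at least $q$, because $\theta$ occurs only through the $A_i$ and $B_i$. For $q\ge1$ the operator $DH+HD$ is therefore invertible, and $D$ is exact. This proves Proposition 3 and completes the proof of (a). ∎

## 5. Proof of (b)

The "if" direction follows from Lemma 1. For the converse, by Lemma 1 and (a) it suffices to show that
$$\lambda\sim L\,dV+\lambda_{CS}\quad\text{for some natural scalar }L.\tag{5}$$
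This statement does not involve local Weyl symmetry. It is due to Anderson [An] and to Brandt, Dragon and Kreuzer [BDK], and [BFL] quote it as their starting point. We include a proof, valid in any signature.

Regard $S^l\mathcal R$ as the space of differential polynomials of degree $l$ in the linearized curvature of $h$. The total derivative $\partial_a$ acts on $\mathcal R$ as multiplication by $p_a$, and on tensor products by the Leibniz rule.

**Lemma 6.** *Let $l\ge1$, and let $Z^c\in S^l\mathcal R$ have weight $w$ and satisfy $\partial_cZ^c=0$. Unless $w=2l<n$, we have $Z^c=\partial_dT^{dc}$ with $T^{dc}=-T^{cd}\in S^l\mathcal R$.*

*Proof.* For a graded $\mathbb R[p]$-module $M$, let $H_i(M)$ be the homology of the Koszul complex $\Lambda^i\mathbb R^n\otimes M$, where $\Lambda^i$ has weight $i$. The obstruction lies in $H_1(\mathcal R^{\otimes l})$, in weight $w+1$.

Let $\mathcal P_i$ be the free module of polynomials of degree $i$ in $z$. Consider the exact sequence
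$$0\to\mathcal R\to\mathcal P_2\xrightarrow{\ e\ }\mathcal P_1\to Q\to0,$$
graded so that $e$ preserves weight. The cokernel $Q$ is dual to the Killing fields of $\eta$. These are affine, so $Q$ has weights $-1$ and $0$.

The tensor product of a free module with any module is free. Hence $H_i(\mathcal R\otimes M)\cong H_{i+2}(Q\otimes M)$ for $i\ge1$, and so
$$H_1(\mathcal R^{\otimes l})\cong H_{2l+1}(Q^{\otimes l}).$$
The right side vanishes unless $2l<n$, and its weights are at most $2l+1$. Since $w\ge2l$, the lemma follows. ∎

**Proof of (5).** Let $E^{ab}dV$ be the Euler–Lagrange expression of $\lambda$. Diffeomorphism invariance makes $E$ a natural, divergence-free tensor. Invariance under constant rescalings gives it weight $n$. We use only these properties, which also hold for natural Lagrangians of weight $n$ and for Chern–Simons Lagrangians.

If $E\neq0$, let $E_l^{ab}\in S^l\mathcal R$ be its lowest-order term in $h=g-\eta$. Then $1\le l\le n/2$. The part of $\lambda$ of degree $l+1$ is equivalent to $h_{ab}E_l^{ab}/(l+1)$.

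It suffices to find a natural or Chern–Simons Lagrangian whose leading term is equivalent to $h_{ab}E_l^{ab}$. Subtracting a multiple of it raises $l$, and after finitely many steps $E=0$. By complete reducibility, all choices below can be made equivariant under the special orthogonal group.

By Lemma 6, $E_l^{ab}=\partial_cU^{cab}$ with $U$ skew in $c,a$. Put
$$Z^{cab}=U^{cab}-U^{cba},\qquad \gamma_{cab}=\partial_bh_{ac}-\partial_ah_{bc}.$$
Then $Z$ has weight $n-1$, and $\partial_cZ^{cab}=0$ because $E$ is symmetric. Integration by parts gives
$$\gamma_{cab}Z^{cab}\sim-2h_{ab}E_l^{ab}.$$
Regard $\gamma=\gamma_{cab}\,dx^c$ as a skew matrix of $1$-forms. The linearized Christoffel matrix is $\frac12(\gamma+dh)$, and the linearized curvature is $\frac12d\gamma$.

*Case $2l\ne n-1$.* Lemma 6 gives $Z^{cab}=\partial_dT^{dcab}$ with $T$ skew in $d,c$. Then
$$\gamma_{cab}Z^{cab}\sim-\partial_d\gamma_{cab}\,T^{dcab}.$$
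This is an invariant element of $S^{l+1}\mathcal R$ of weight $n$, so it is the leading term of a natural scalar of weight $n$.

*Case $2l=n-1$.* Now $Z$ involves only undifferentiated curvature. For fixed $a,b$, regard it as a closed $(n-1)$-form, with polarized symbol $\sigma(p_1,z_1,\dots,p_l,z_l)$. This symbol is quadratic in each vector and symmetric under each exchange $p_i\leftrightarrow z_i$.

Closedness says that $\sum_ip_i\wedge\sigma=0$. The summands have different multidegrees, so each $p_i\wedge\sigma=0$. By symmetry, each $z_i\wedge\sigma=0$. Hence
$$\sigma=\rho\;p_1\wedge z_1\wedge\dots\wedge p_l\wedge z_l .$$
The factor $\rho$ is a polynomial, because the components of the wedge product are coprime. It is multilinear, and skew under each exchange.

The symbol of $d\gamma_{ab}$ is $(z_ap_b-p_az_b)\,p\wedge z$. So $Z$ is a polynomial in the $2$-forms $d\gamma_{ab}$, and $\gamma_{cab}Z^{cab}\,d^nx$ is an invariant polynomial in the skew matrices $\gamma$ and $d\gamma$. Since $n$ is odd, this polynomial is invariant under the full orthogonal group. By Weyl's theorem it is a combination of products
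$$\operatorname{tr}\bigl(\gamma\,(d\gamma)^{2i_1-1}\bigr)\wedge\operatorname{tr}(d\gamma)^{2i_2}\wedge\dots\wedge\operatorname{tr}(d\gamma)^{2i_k}.$$
Up to nonzero constants, these are the leading terms of the Chern–Simons Lagrangians; the symmetric matrix $dh$ drops out of the first trace. This proves (5) and the theorem. ∎
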